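# What the joint spectrum of an almost-toric integrable system determines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the semiclassical inverse spectral problem for almost-toric integrable systems with two degrees of freedom, allowing any number of focus-focus points on a fibre. The joint spectrum determines the classical system up to the cyclic order of the focus-focus points on each fibre. This ambiguity is real: every reordering is the classical limit of a unitarily equivalent quantum system. Thus systems with at most two pinch points per fibre are spectrally determined, including all almost-toric systems on cotangent bundles of surfaces. For every $k\ge3$, on the other hand, there are $(k-1)!$ non-isomorphic compact semitoric systems with exactly the same joint spectrum.

## 1. Introduction

Dawson, Dullin and Nguyen [DDN] found a lattice defect in the joint spectrum of the prolate spheroidal harmonics and traced it to a doubly pinched torus of the classical system. The defect reveals the number of pinch points. We determine everything that such a spectrum reveals about the classical system.

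### Previous results

Pelayo and Vũ Ngọc [PV1, Conjecture 9.1] conjectured that a semitoric system $(J,H)$ is determined by its semiclassical joint spectrum. The toric case was proved in [CPV], and partial results followed in [PV2, LPV]. The best previous result is due to Le Floch and Vũ Ngọc [LV]. They reconstruct the system from its spectrum modulo $O(\hbar^2)$ under two hypotheses:

- the generator $J$ of the circle action is proper;
- the system is *simple*, meaning that each level of $J$ contains at most one focus-focus point.

The spheroidal system satisfies neither.

Fibres with several pinch points were classified by Pelayo and Tang [PT], and non-simple semitoric systems by Palmer, Pelayo and Tang [PPT]. The latter ask whether non-simple systems can be heard and, if not always, in which cases [PPT, §1.4]. The problem is also raised in the introduction of [LV], where a negative answer is called plausible. The earlier proofs recover a system from its action variables, and Tang [Ta] showed that these do not suffice when a fibre has several pinch points.

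### Definitions

A **system** will mean an almost-toric system. This is a proper map $F=(F_1,F_2):M\to\mathbb R^2$ on a connected symplectic four-manifold, with $\{F_1,F_2\}=0$ and connected fibres, whose critical points are non-degenerate without hyperbolic components. No global circle action is assumed. Two systems are **isomorphic** if $F'\circ\varphi=F$ for some symplectomorphism $\varphi$.

The **period lattice** at a regular value $c\in F(M)$ consists of the covectors $\beta$ for which the time-one flow of $\beta\cdot F$ is the identity on $F^{-1}(c)$. We use three standard facts.

**(C1)** The image $B=F(M)$ is a surface with corners. The critical values are $\partial B$ and a discrete set of interior points, called **nodes**. Over a neighbourhood of any point that is not a node, $F$ is a toric momentum map composed with a diffeomorphism of the plane. There, $B$ and the period lattice determine the system locally up to isomorphism, and every automorphism is locally the time-one flow of a function $f\circ F$ [MZ, KL].

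**(C2)** The fibre over a node $c_0$ is a torus pinched at $k\ge1$ focus-focus points. It consists of these points and $k$ cylindrical orbits joining them in a cycle. The period lattice has non-trivial monodromy around $c_0$, and its single-valued sections are $2\pi\mathbb Z\,dJ$. Here $J$ is smooth, vanishes at $c_0$, and is unique up to sign. Near the fibre, $J\circ F$ generates a circle action that is free away from the pinch points [Z1, PT].

**(C3)** Fix the sign of $J$. On a ball around each pinch point $p_j$ there are canonical coordinates $(x,y)$ in which
$$E_j\circ F=q:=(x_1y_2-x_2y_1,\ x_1y_1+x_2y_2),$$
where $E_j=(J,g_j)$ is an orientation-preserving local diffeomorphism of the plane. The Taylor series $\mathsf g_j$ of $g_j$ at $c_0$ is unique, and any function with this Taylor series can serve as $g_j$. This is Eliasson's theorem together with [V2, Lemmas 4.1 and 5.1]; see also [VW, PT].

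Number the pinch points in the cyclic order given by the flow of $g_1\circ F$. The cyclic word $(\mathsf g_1,\dots,\mathsf g_k)$ is the **necklace** of the node. For systems with the same period lattice we always use the same sign of $J$.

**Definition.** A system $F'$ is a **shuffle** of $F$ if it has the same image, nodes and period lattice, and each of its necklaces is a permutation of the corresponding necklace of $F$.

A **quantum system** $\hat F$ is a pair of commuting self-adjoint semiclassical operators whose joint principal symbol is a system. We allow two kinds of operators:

- Berezin–Toeplitz operators on a prequantized compact Kähler manifold, with $1/\hbar\in\mathbb N$;
- classical $\hbar$-pseudodifferential operators on $\mathbb R^2$ or on a closed surface, jointly elliptic at infinity.

Let $\Sigma_\hbar\subset\mathbb R^2$ be the joint spectrum. Call $\hat F$ and $\hat F'$ **isospectral** if the following holds along some sequence $\hbar\to0$. On every compact set containing no critical value of $F$ or $F'$, the points of each spectrum are uniformly $O(\hbar^\infty)$-close to the other spectrum. This hypothesis involves neither multiplicities nor the eigenvalues closest to the critical values.

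### Results

**Theorem A.** *If two quantum systems are isospectral, their principal symbols are shuffles of each other.*

**Theorem B.** *Let $\hat F$ be a Berezin–Toeplitz quantum system, and let $F'$ be any shuffle of its principal symbol. There are unitary operators $\mathcal U_\hbar$ such that $\mathcal U_\hbar\hat F\,\mathcal U_\hbar^*$ is a Berezin–Toeplitz quantum system whose principal symbol is isomorphic to $F'$.*

Two shuffles are isomorphic exactly when their necklaces agree (Proposition 1). This gives both a positive and a negative answer.

**Corollary C.** *If every fibre of $F$ has at most two pinch points, then every quantum system isospectral to $\hat F$ has principal symbol isomorphic to $F$. The hypothesis is automatic on cotangent bundles of surfaces, on $\mathbb{CP}^2$ and on $S^2\times S^2$. In particular, the spheroidal harmonics system is determined by its joint spectrum among all almost-toric systems.*

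**Corollary D.** *For every $k\ge3$ there are $(k-1)!$ Berezin–Toeplitz semitoric systems on one compact manifold that have the same joint spectrum, with multiplicities, for every $\hbar$, and whose principal symbols are pairwise non-isomorphic as semitoric systems.*

Unlike [LV], we use the spectrum to all orders in $\hbar$. To see why the actions are insufficient even for two pinch points, put $Z=c_1+ic_2$. The singular part of the action is $-\operatorname{Im}\sum Z_j\log Z_j$, where $Z_j=c_1+ig_j$ [PT]. For the necklace $(c_2+|Z|^2,\,c_2-|Z|^2)$ we have $Z_j=Z(1\pm i\bar Z)$. Modulo smooth functions, this gives the same action as the necklace $(c_2,c_2)$. By Theorem A, the spectrum distinguishes them.

The proof of Theorem A starts from the relation between trace invariants and Birkhoff normal forms, as in [ISZ, GPU]. The new step, Lemma 5, separates arbitrarily many critical points with the same critical value, without a genericity assumption. Theorem B is proved by cutting and regluing eigenfunctions, using the sheaf of microlocal solutions of [CP, V1]. Neither proof needs singular Bohr–Sommerfeld rules.

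## 2. Semiclassical tools

The following facts are standard. See [DS, Cha, V1] for pseudodifferential operators and [Ch1, Ch2, LV] for Toeplitz operators. Theorem A uses only (Q1)–(Q3).

**(Q1) Symbols.** Full symbols lie in $C^\infty(M)[[\hbar]]$ and compose by a bidifferential star product $\star$. An operator with compactly supported symbol $a$ has trace asymptotic to $(2\pi\hbar)^{-2}\int a\,\rho_\hbar$. Here $\rho_\hbar$ is a formal smooth density whose leading term is the Liouville measure.

**(Q2) Functional calculus.** If $\hat F$ has full symbol $F_\hbar$ and $f\in C_c^\infty(\mathbb R^2)$, then $f(\hat F)$ has full symbol
$$f_\star(F_\hbar)(m)=\sum_\alpha\frac{\partial^\alpha f(F(m))}{\alpha!}\,\big(F_\hbar-F(m)\big)^{\star\alpha}(m).$$
Each coefficient of $\hbar$ is a finite sum $\sum_\alpha a_\alpha\,(\partial^\alpha f)\circ F$. This construction commutes with equivalences of star products, since it does so for polynomials $f$.

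**(Q3) Regular Bohr–Sommerfeld rules.** Near a regular value in $B$, the joint eigenvalues are simple. Modulo $O(\hbar^\infty)$ they are the points of $I_\hbar^{-1}(\hbar\mathbb Z^2)$, where $I_\hbar\sim I_0+\hbar I_1+\cdots$ and $I_0$ is an action chart. A compact set disjoint from $B$ contains no spectrum for small $\hbar$.

For Theorem B we also use Egorov's theorem and the local WKB theory below. Write $T(a)$ for the Toeplitz operator of a function $a$. All families of vectors are assumed polynomially bounded in $1/\hbar$. Write $u\equiv0$ on an open set $V$ if $T(a)u=O(\hbar^\infty)$ for all $a\in C_c^\infty(V)$. Given $c=c_\hbar\to c_*$, a **solution** on $V$ is a family with $(\hat F-c)u\equiv0$ on $V$. Solutions vanish microlocally off $F^{-1}(c_*)$, and compatible local solutions glue.

**(Q4) Local solutions.** Let the two components of $\hat F$ be self-adjoint and commute modulo $O(\hbar^\infty)$. Near a regular point, a microlocally unitary Fourier integral operator conjugates $\hat F$ to $(-i\hbar\partial_{t_1},-i\hbar\partial_{t_2})$. Every solution there is a multiple of the image $w_c$ of $e^{ic\cdot t/\hbar}$. We call $w_c$ a **frame**. Two frames differ locally by a factor $e^{i\theta(c;\hbar)/\hbar}$, where $\theta\sim\theta_0+\hbar\theta_1+\cdots$ is real and smooth in $c$.

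Solutions can therefore be transported along paths in the regular part of a fibre, and transport is invariant under homotopy. For a loop with holonomy $e^{i\theta/\hbar}$, the covector $d\theta_0$ is the period of the loop.

Suppose we add to $\hat F_2$ an operator with leading symbol $\hbar^nh$, where $n\ge1$, preserving commutation. The transport equation shows that the holonomy phase of a loop $\gamma$ changes by
$$-\hbar^n\int_\gamma h\,dt_2+O(\hbar^{n+1}).\tag{1}$$

## 3. The geometry of shuffles

**Proposition 1.** *Two shuffles of a system are isomorphic if and only if their necklaces agree.*

*Proof.* Necessity follows from the uniqueness in (C3). Suppose that the necklaces of $F$ and $F'$ agree.

*Near a node.* By (C3) we may use the same maps $E_j$ for both systems. This gives symplectomorphisms $\varphi_j$ from balls around $p_j$ to balls around $p_j'$, with $F'\varphi_j=F$. The fibres of $F$ in these balls are connected.

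Choose a Lagrangian section $\sigma$ in the first ball, through a regular point of the singular fibre. The period lattices agree. Hence there is a unique isomorphism $\varphi$ over a punctured disc around the node that commutes with the flows and sends $\sigma$ to $\varphi_1\sigma$. It equals $\varphi_1$ near $p_1$, so it extends smoothly there.

Suppose $\varphi$ extends near $p_j$ and sends $p_j$ to $p'_j$. By equivariance, it extends near the orbit leaving $p_j$ and sends it to the orbit leaving $p'_j$. Take a Lagrangian section $\tilde\sigma$ through this orbit, inside the ball around $p_{j+1}$. The Lagrangian sections $\varphi\tilde\sigma$ and $\varphi_{j+1}\tilde\sigma$ pass through the same orbit. They therefore differ by the time-one flow $\psi$ of some $f\circ F'$, with $f$ smooth at the node. Thus $\varphi=\psi\varphi_{j+1}$ on the regular fibres near $p_{j+1}$, and $\varphi$ extends there too.

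Going around the cycle, we extend $\varphi$ over the whole singular fibre. The extensions agree by density. The same argument applies to $\varphi^{-1}$.

*Globally.* We use the sheaf method of [Z2]. By the above and (C1), isomorphisms exist over the sets of an open cover of $B$. We may assume that no node lies in an overlap.

Let $\mathcal A$ be the sheaf of smooth functions $f$ on $B$ for which the time-one flow of $f\circ F$ is the identity. The obstruction to gluing lies in
$$H^1(B,C^\infty/\mathcal A)=H^2(B,\mathcal A).$$
Away from the nodes, $\mathcal A$ is locally constant. Let $D$ be a union of small disjoint closed discs around the nodes, and put $B_0=B\setminus\operatorname{int}D$. Since $H^2(D,\mathcal A)=0$, the group $H^2(B,\mathcal A)$ is a quotient of $H^2(B_0,\partial D;\mathcal A)$.

By Poincaré duality, the latter is the locally finite homology group $H_0^{\rm lf}(B_0,\partial B;\mathcal A)$. It vanishes because $B_0$ is connected, and either $\partial B\neq\emptyset$ or $B_0$ is non-compact. ∎

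We next realize every reordering on the same manifold, without changing $F$ near any critical point.

**Proposition 2.** *Use oriented coordinates with $dc_1=dJ$ near a node $c_0$, and let $U$ be a small open rectangle centred at $c_0$. For any new cyclic order of $p_1,\dots,p_k$, there is a shuffle $F'=(F_1,F_2')$ on $M$ in which the points occur in that order. It equals $F$ near each $p_j$ and outside $F^{-1}(K)$, for a closed rectangle $K\subset U$.*

*Proof.* Translate $c_0$ to $0$, and let $Q=F^{-1}(U)/S^1$. Near $p_j$, the Hopf map $\big(q_1,q_2,(|x|^2-|y|^2)/2\big)$ gives a chart on $Q$. With these charts $Q$ is smooth, and the induced map $\bar F:Q\to U$ is a proper submersion with circle fibres.

Identify $Q$ with $U\times S^1$, orienting the circles by the flow of $F_2$. The pinch points become $P_j=(0,0,t_j)$. The image $\mu$ of the Liouville measure is a smooth positive density away from them.

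*Reordering.* In the annulus with coordinates $(c_2,t)$, choose a compactly supported isotopy $\vartheta_s$ from the identity such that $\vartheta_1$ permutes the points $(0,t_j)$ as required and is a translation near each of them. Put
$$\Theta(c_1,c_2,t)=\big(c_1,\vartheta_{\zeta(c_1)}(c_2,t)\big),$$
where $\zeta$ is a cutoff equal to $1$ near $0$. Then $\bar F\Theta=\bar F$ near each $P_j$.

*Restoring the volume.* Choose $0\le\chi\le1$ on $Q$, vanishing near the $P_j$, with $1-\chi$ supported in small balls on which $\bar F\Theta=\bar F$. The ratio
$$r=\frac{\bar F_*(\chi\mu)}{(\bar F\Theta)_*(\chi\mu)}$$
is smooth and positive on $U$, and equals $1$ outside a compact set. Define
$$\mu'=(1-\chi)\mu+(r\circ\bar F\Theta)\,\chi\mu .$$
Then $(\bar F\Theta)_*\mu'=\bar F_*\mu$.

In particular, $\mu'-\mu$ has integral zero on every level of $c_1$. It is compactly supported in $Q\setminus\{P_1,\dots,P_k\}$, where these levels are connected. It therefore has a compactly supported primitive along the levels, smooth in $c_1$: construct one locally in $c_1$ and use a partition of unity in that variable.

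Moser's argument along the levels now gives a diffeomorphism $\Xi$ with $\Xi_*\mu=\mu'$. It preserves $c_1$ and has compact support away from the $P_j$.

Define $F'$ by $\bar F'=\bar F\Theta\Xi$ over $U$ and by $F$ elsewhere. Its components commute because $F_2'$ is invariant. Its fibres are connected, and it has the same critical points as $F$. The pinch points occur in the prescribed order, since the direction of the flow is unchanged near them. By construction, $F$ and $F'$ push the Liouville measure forward to the same measure.

*The period lattice.* The lattice of $F$ is locally generated by $2\pi\,dc_1$ and a closed form $\tau_1dc_1+\tau_2dc_2$, where $\tau_2>0$ is the return time in $Q$. The push-forward of the Liouville measure is $2\pi\tau_2\,dc$. Hence $\tau_2'=\tau_2$, and closedness gives $\partial_{c_2}(\tau_1'-\tau_1)=0$.

The lattices agree on $U\setminus K$. Every regular value in $U$ is joined to that set by a vertical segment avoiding the node, so they agree everywhere. ∎

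## 4. Proof of Theorem A

Let $\hat F$ and $\hat F'$ be isospectral.

### 4.1 Regular values

By (Q3), the images of $F$ and $F'$ agree away from a closed nowhere dense set. Each image is the closure of its interior, so they are equal.

If $\lambda_\hbar\in\Sigma_\hbar$ tends to a common regular value $c$, then $(\Sigma_\hbar-\lambda_\hbar)/\hbar$ converges locally to $dI_0(c)^{-1}\mathbb Z^2$. Hence the period lattices agree. So do the nodes, which are the interior points with non-trivial monodromy.

Define distributions $D_n$ on $\mathbb R^2$ by
$$\sum_n\hbar^n\langle D_n,f\rangle=\int_M f_\star(F_\hbar)\,\rho_\hbar\ \sim\ (2\pi\hbar)^2\operatorname{Tr}f(\hat F).$$
Over compact sets of regular values, both spectra are simple and separated by a constant times $\hbar$. Isospectrality therefore matches their $O(\hbar^{-2})$ points one to one, with error $O(\hbar^\infty)$. It follows that
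$$D_n=D_n'\quad\text{on the regular values, for every }n.\tag{2}$$

Fix a node and translate it to $0$. We must recover the multiset $\{\mathsf g_j\}$.

### 4.2 The contribution of one pinch point

Let $\#$ be the Moyal product. For a power series $\Phi(q;\hbar)$, write $\Phi_\#(q)$ for the series formed with Moyal powers of the commuting symbols $q_1,q_2$.

**Lemma 3.** *Near $p_j$, in the coordinates (C3), there is an equivalence from $\star$ to $\#$ with the following properties.*

1. *The Taylor series of the transformed $F_\hbar$ is $(\Phi_j)_\#(q)$. Here $\Phi_j\in\mathbb C[[q_1,q_2,\hbar]]^2$, and $\Phi_j(\cdot\,;0)$ is the Taylor series of $E_j^{-1}$.*
2. *The transformed trace density is $\kappa_j(\hbar)\,dx\,dy$, for a constant $\kappa_j=1+O(\hbar)$.*

*Proof.* On a ball, $\star$ is equivalent to $\#$ by a formal differential operator $1+O(\hbar)$ [GR]. Put $\Phi^0=E_j^{-1}$. Suppose that, for some $n\geq1$, the Taylor series of the symbol is
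$$\Phi_\#(q)+\hbar^n\,d\Phi^0(q)\,r+O(\hbar^{n+1}),\qquad r=(r_1,r_2).$$
Commutation of its two components gives $\{q_1,r_2\}=\{q_2,r_1\}$.

The operators $\{q_l,\cdot\}$ are diagonal on monomials in $x_1\pm ix_2$ and $y_1\pm iy_2$. Their joint kernel is $\mathbb C[[q_1,q_2]]$. Hence $r_l=\{q_l,G\}+\phi_l(q)$ for some power series $G$ and $\phi_l$.

Realize $G$ by a smooth function. The automorphism $\exp(i\hbar^{n-1}\operatorname{ad}_\#G)$ removes the terms $\{q_l,G\}$, and the terms $\phi_l$ are absorbed in $\Phi$. Induction proves the first assertion.

The transformed density annihilates Moyal commutators of compactly supported symbols. Its first non-constant coefficient, if there were one, would annihilate all Poisson brackets of such symbols. This is impossible, which proves the second assertion. ∎

Put $L_j=dE_j(0)^{-1}$ and
$$\Psi_j(\nu;\hbar)=\hbar^{-1}\Phi_j(\hbar\nu;\hbar)-L_j\nu .$$
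Each coefficient of $\hbar$ in $\Psi_j$ is a polynomial in $\nu$, and the coefficient of $\hbar^0$ is constant. Define
$$\mathcal K(s)=\frac1{2\cosh s_2-2\cos s_1},\qquad 
W_j(\tau)=\kappa_j\Big[e^{-i\tau\cdot\Psi_j(i\partial_s;\hbar)}\mathcal K(s)\Big]_{s=L_j^T\tau}.\tag{3}$$
Thus $W_j$ is a formal series in $\hbar$ whose coefficients are meromorphic functions on $\mathbb C^2$.

Let $\chi$ be a cutoff with small support, equal to $1$ near $0$. On $F^{-1}(\operatorname{supp}\chi)$, the only critical points of $\xi\cdot F$, for real $\xi\ne0$, are the $p_j$. They are non-degenerate of signature zero. By (Q2) and stationary phase,
$$\langle D_n,\chi e^{-i\xi\cdot c}\rangle\sim\sum_j\sum_mR_{j,n,m}(\xi)\qquad(|\xi|\to\infty),$$
where $R_{j,n,m}$ is the contribution of $p_j$ that is homogeneous of degree $m\in\mathbb Z$.

**Lemma 4.** *Expand each coefficient of $W_j$ into homogeneous rational functions at $\tau=0$. Then*
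$$\sum_{n,m}\hbar^{n-m}R_{j,n,m}(\tau)=(2\pi\hbar)^2\,W_j(\tau).$$

*Proof.* The operator $e^{-is\cdot\hat q/\hbar}$ on $L^2(\mathbb R^2)$ is $f\mapsto(\det A)^{1/2}f(A\,\cdot)$, where $A$ is $e^{-s_2}$ times the rotation through $-s_1$. For small $s$ its Weyl symbol is
$$\frac{4(\det A)^{1/2}}{\det(A+1)}\exp\Big(\frac{2i}\hbar\,y\cdot(A+1)^{-1}(A-1)x\Big).$$
For $s\ne0$ the Fresnel integral of this symbol is
$$(2\pi\hbar)^2\frac{(\det A)^{1/2}}{\det(A-1)}=(2\pi\hbar)^2\mathcal K(s).$$
Setting $s=\hbar\eta$ and expanding in $\hbar$ gives
$$\int\exp_\#(-i\eta\cdot q)\,dx\,dy=(2\pi\hbar)^2\mathcal K(\hbar\eta).\tag{4}$$

By Lemma 3, the contribution of $p_j$ is $\kappa_j$ times the formal stationary phase integral of
$$\exp_\#\big(-i\xi\cdot(\Phi_j)_\#(q)\big)
=\Big[e^{-i\xi\cdot(\Phi_j-L_j)(i\partial_\eta;\hbar)}\exp_\#(-i\eta\cdot q)\Big]_{\eta=L_j^T\xi}.$$
This identity holds because $i\partial_{\eta_l}$ acts on the last exponential as Moyal multiplication by $q_l$.

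The stationary phase expansion is computed by keeping the quadratic part of the phase, Taylor expanding everything else, and taking Fresnel integrals term by term. These integrals commute with $\partial_\eta$, and only finitely many terms contribute to each pair $(n,m)$. Apply (4) and substitute $\xi=\tau/\hbar$. ∎

From now on, let $j$ run over the pinch points of both systems. Put $\epsilon_j=1$ for those of $F$ and $\epsilon_j=-1$ for those of $F'$.

By (2), the distribution $\chi(D_n-D_n')$ is supported at $0$, so its Fourier transform is a polynomial. Thus every sum $\sum_j\epsilon_jR_{j,n,m}$ is a polynomial.

Near $0$, each coefficient of $\sum\epsilon_jW_j$ has the form $h/P$, with $h$ holomorphic and $P$ a product of linear forms. By Lemma 4, $P$ divides every homogeneous component of $h$, and hence divides $h$. Therefore
$$\text{every coefficient of }\ \sum_j\epsilon_jW_j\ \text{ is holomorphic at }0.\tag{5}$$

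### 4.3 Separating the pinch points

**Lemma 5.** *Condition (5) implies that $\sum_{j:\,\mathsf g_j=\mathsf g}\epsilon_j=0$ for every power series $\mathsf g$.*

*Proof.* **Step 1: linear parts.** Put $S(u)=1/(2\sinh(u/2))$. Then
$$\mathcal K(s)=S(s_2+is_1)\,S(s_2-is_1).$$
Near $0$, the poles of $W_j$ therefore lie on the two complex lines spanned by $(dJ\pm i\,dg_j)(0)$.

Suppose that $dJ+i\sigma\,dg_j=z(dJ+i\sigma'dg_l)$ at $0$, with signs $\sigma,\sigma'$. Wedging with $dJ$ shows that $z$ is real. Taking real parts gives $z=1$. The orientation convention then gives $\sigma=\sigma'$ and $L_j=L_l$. So points with different linear parts have different polar lines.

Fix one linear part, and make it the identity by a linear change of coordinates. All sums below run over the indices with $L_j=\mathrm{Id}$. Introduce complex coordinates
$$u=\tau_2+i\tau_1,\quad w=\tau_2-i\tau_1,\qquad a=\tfrac12(\nu_1+i\nu_2),\quad b=\tfrac12(-\nu_1+i\nu_2),$$
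so that $i\tau\cdot\nu=ua+wb$. Write $\Psi_j=(A_j,B_j)$ in the coordinates $(a,b)$. Then (3) becomes
$$W_j=\kappa_j\Big[e^{-(uA_j+wB_j)(-\partial_{u'},-\partial_{w'})}S(u')S(w')\Big]_{u'=u,\ w'=w}.$$
The omitted indices contribute no pole along $u=0$. Hence (5) gives
$$\sum_j\epsilon_j\operatorname*{Res}_{u=0}\,e^{tu}W_j(u,w)=0\tag{6}$$
for all $t$ and all small $w\ne0$. By analytic continuation of each coefficient of $\hbar$, this also holds for all $w>0$.

**Step 2: the residue.** Let $\mathcal N=\{\frac12,\frac32,\dots\}$. For $w>0$ we have $S(w)=\sum_{b\in\mathcal N}e^{-bw}$. For a polynomial $P$, integration by parts gives
$$\operatorname*{Res}_{u=0}\,e^{tu}u^rP(-\partial_u)S(u)=\partial_t^rP(t).$$
Consequently
$$\operatorname*{Res}_{u=0}e^{tu}W_j=\kappa_j\sum_{b\in\mathcal N}\sum_{r\ge0}\frac{(-\partial_t)^r}{r!}\Big[A_j(t,b)^r\,e^{-w(b+B_j(t,b))}\Big].$$
At each order in $\hbar$ the sum over $r$ is finite.

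Since $A_j$ is constant modulo $\hbar$, the equation $a+A_j(a,b)=t$ has a unique solution $a_j(t,b)\in\mathbb C[t,b][[\hbar]]$. Put
$$Y_j(t,b)=b+B_j\big(a_j(t,b),b\big).$$
Lagrange's inversion formula states that
$$\sum_{r\geq0}\frac{(-\partial_t)^r}{r!}\big[A_j^r\phi\big]=\phi(a_j)\,\partial_ta_j.$$
So (6) becomes
$$\sum_j\sum_{b\in\mathcal N}\epsilon_j\,\kappa_j\,\partial_ta_j(t,b)\;e^{-wY_j(t,b)}=0.\tag{7}$$
Here $\kappa_j\partial_ta_j=1+O(\hbar)$, and $Y_j=b+\beta_j+O(\hbar)$ for a constant $\beta_j$.

**Step 3: independence of the exponentials.** At each order in $\hbar$, equation (7) has the form
$$\sum_\lambda P_\lambda(t,w)e^{-\lambda w}=0.$$
The exponents lie in the finitely many progressions $\beta_j+\mathcal N$. The $P_\lambda$ are polynomials of bounded degree, with coefficients of polynomial growth in $\lambda$. Letting $w\to+\infty$ and inducting on $\operatorname{Re}\lambda$ shows that every $P_\lambda$ vanishes.

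Fix $\lambda$ and expand in powers of $w$. For every $n\ge0$ we obtain
$$\sum_{(j,b):\ b+\beta_j=\lambda}\epsilon_j\kappa_j\,\partial_ta_j\,(Y_j-\lambda)^n=0.$$
This is a finite sum in the integral domain $\mathbb C[t][[\hbar]]$. By the Vandermonde determinant, the weights attached to each distinct value of $Y_j$ add up to zero. Reducing the weights modulo $\hbar$ gives
$$\sum_{(j,b):\ Y_j(\cdot,b)=Y}\epsilon_j=0\qquad\text{for every }Y\in\mathbb C[t][[\hbar]].\tag{8}$$

**Step 4: large $b$.** Write $j\sim l$ if $d=\beta_j-\beta_l$ is an integer and $Y_j(t,b)=Y_l(t,b+d)$ identically in $(t,b)$. This is an equivalence relation.

Fix $j$. An equality $Y_j(\cdot,b)=Y_l(\cdot,b')$ with $b,b'\in\mathcal N$ forces $b'=b+d$. If $l\not\sim j$, it can hold for only finitely many $b$, because each coefficient is a polynomial in $b$. If $l\sim j$, it holds for every large $b\in\mathcal N$. Applying (8) to $Y=Y_j(\cdot,b)$ with $b$ large gives
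$$\sum_{l\sim j}\epsilon_l=0.$$

It remains to show that $j\sim l$ implies $\mathsf g_j=\mathsf g_l$. The expression $\hbar Y_j(t/\hbar,b/\hbar)$ is a power series in $(t,b,\hbar)$. Its value $Y_j^0(t,b)$ at $\hbar=0$ is obtained by eliminating $a$ from
$$(t,Y_j^0)=E_j^{-1}(a,b),$$
where $E_j^{-1}$ is written as a Taylor series in our complex coordinates.

After this rescaling the shift $d$ becomes $\hbar d$. So $j\sim l$ implies $Y_j^0=Y_l^0$. Solving for $b$, we find that $E_j$ and $E_l$ have the same $b$-component. This says that $-J+i\mathsf g_j=-J+i\mathsf g_l$. ∎

By Lemma 5, the two necklaces contain the same series with the same multiplicities. This proves Theorem A. ∎

## 5. Proof of Theorem B

Now $M$ is compact, and the Hilbert space has dimension $O(\hbar^{-2})$.

We pass freely to subsequences of $\hbar$. This yields uniform estimates by two elementary principles, valid for any non-negative quantity depending on $\hbar$:

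- It is $O(\hbar^\infty)$ if every sequence has a subsequence along which it is $O(\hbar^\infty)$.
- It is bounded below by a power of $\hbar$, for small $\hbar$, if it is $O(\hbar^\infty)$ along no subsequence.

### 5.1 Unique continuation through a pinch point

The next lemma is a non-concentration statement of a familiar type; compare [V1, BZ]. We give a proof that applies directly to Toeplitz operators.

**Lemma 6.** *Let $c_\hbar\to c_*\in\operatorname{int}B$ and $(\hat F-c_\hbar)u=O(\hbar^\infty)$. If $u\equiv0$ near one regular point of $F^{-1}(c_*)$, then $u=O(\hbar^\infty)$.*

*Proof.* By (Q4), $u\equiv0$ along the whole orbit of that point. This settles the case where $c_*$ is regular. For a node, it suffices to show that vanishing on the orbit entering a pinch point $p$ implies vanishing near $p$. We can then go around the cycle.

Choose a real linear combination $\hat H$ of the components of $\hat F-c_\hbar$ whose symbol $H$ has quadratic part $q_2$ at $p$. Then $\hat Hu=O(\hbar^\infty)$. Let $\chi$ be a cutoff with small support, equal to $1$ near $p$.

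On the outgoing orbit, the coefficients of $u$ in all frames have a common modulus $|b|$, modulo $O(\hbar^\infty)$. Computing in frames with a partition of unity gives
$$O(\hbar^\infty)=\Big\langle\frac i\hbar[\hat H,T(\chi)]u,u\Big\rangle
=|b|^2\Big(\int X_H\chi\;dt_1dt_2+o(1)\Big)+O(\hbar^\infty),$$
where the integral is over the punctured outgoing disc. In polar coordinates on this disc, $X_H=\partial_{\log r}$ and the measure is a constant multiple of $d\log r\,d\theta$. The integral is therefore non-zero, and $b=O(\hbar^\infty)$.

Thus $v=T(\chi)u$ is microlocalized at the single point $p$, and $\hat Hv=O(\hbar^\infty)$. Suppose that $v$ is not $O(\hbar^\infty)$. Along a subsequence we can normalize it to have norm $1$ while keeping both properties.

Let $\hat x_l,\hat y_l$ be the Toeplitz operators of real extensions of the coordinates in (C3), and put
$$n^2=\sum_{l=1}^2\big(\|\hat x_lv\|^2+\|\hat y_lv\|^2\big).$$
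Near $p$, the functions $X_Hx_l-x_l$ and $X_Hy_l+y_l$ are linear combinations of the coordinates with coefficients vanishing at $p$. Since $v$ is microlocalized at $p$, the symbol calculus gives
$$\frac i\hbar[\hat H,\hat x_l]v=\hat x_lv+o(n)+O(\hbar),\qquad
\frac i\hbar[\hat H,\hat y_l]v=-\hat y_lv+o(n)+O(\hbar).$$
Hence
$$O(\hbar^\infty)=\Big\langle\frac i\hbar\Big[\hat H,\sum_l(\hat x_l^2-\hat y_l^2)\Big]v,v\Big\rangle=(2+o(1))\,n^2+O(\hbar n),$$
so $n=O(\hbar)$. But the uncertainty principle gives
$$n^2\ge|\langle[\hat x_1,\hat y_1]v,v\rangle|=\hbar(1+o(1)),$$
a contradiction. ∎

**Lemma 7.** *Consider joint eigenvalues in a fixed compact subset of $\operatorname{int}B$.*

1. *If $c_\hbar\to c_*$, the coefficient of a normalized eigenvector in any frame on $F^{-1}(c_*)$ is bounded below by a power of $\hbar$.*
2. *The holonomy along any loop in the regular part of this fibre, evaluated at $c_\hbar$, is $1+O(\hbar^\infty)$.*
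3. *For some $N$ and all small $\hbar$, these eigenvalues are simple and lie at distance at least $\hbar^N$ from the rest of the spectrum.*

*Proof.* Part 1 follows from Lemma 6, and part 2 follows from part 1.

If part 3 fails, then along a sequence there are two orthonormal eigenvectors whose eigenvalues converge and differ by $O(\hbar^\infty)$. Some unit linear combination of them has coefficient zero in a given frame. This contradicts Lemma 6. ∎

### 5.2 The new operators

There are finitely many nodes. By Proposition 1, it is enough to realize an arbitrary change of cyclic order at one node $c_0$, and then iterate.

**Normalization.** Take a circle orbit in the regular part of the singular fibre. Its holonomy $e^{i\theta(c;\hbar)/\hbar}$ is defined for all $c$ near $c_0$, and $d\theta_0=2\pi\,dJ$.

Extend $(\theta/2\pi,g_1)$ to diffeomorphisms $G_\hbar\sim G_0+\hbar G_1+\cdots$ of the plane, equal to the identity outside a compact set. By the functional calculus we may replace $\hat F$ by $G_\hbar(\hat F)$, and apply $G_\hbar^{-1}$ at the end. Write the resulting pair as $\hat F=(\hat J,\hat H)$, with principal symbol $F=(J,H)$.

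By Lemma 7(2), the joint eigenvalues in a small rectangle $U$ around the node now satisfy
$$c_1\in\hbar\mathbb Z+O(\hbar^\infty).\tag{9}$$
Thus $e^{2\pi i\hat J/\hbar}$ is microlocally the identity on $F^{-1}(U)$.

For a real invariant function $h\in C_c^\infty(F^{-1}(U))$, put
$$\overline T(h)=\frac1{2\pi}\int_0^{2\pi}e^{it\hat J/\hbar}\,T(h)\,e^{-it\hat J/\hbar}\,dt.$$
By Egorov's theorem, this is a self-adjoint Toeplitz operator with principal symbol $h$ and microsupport in $\operatorname{supp}h$. By (9), it commutes with $\hat J$ modulo $O(\hbar^\infty)$.

Take $F'=(J,H')$ and $K\subset U$ from Proposition 2. Let $\sigma(j)$ be the successor of $j$ in the new order. Choose small disjoint coordinate balls $V_j$ around the $p_j$ on which $H'=H$. We seek $\hat F'=(\hat J,\hat H')$ with
$$\hat H'\sim\hat H+\overline T(H'-H)+\sum_{n\ge1}\hbar^n\,\overline T(h_n),\tag{10}$$
where the $h_n$ are real, invariant, and supported in $F^{-1}(K)\setminus\bigcup V_j$.

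For any such choice, the components of $\hat F'$ commute modulo $O(\hbar^\infty)$. The pair agrees microlocally with $\hat F$ on each $V_j$ and outside $F^{-1}(K)$. For both pairs, transport along circle orbits is given by $e^{-it(\hat J-c_1)/\hbar}$. So both have holonomy $e^{2\pi ic_1/\hbar}$ along these orbits.

**The other holonomy.** For a regular value $c\in U$, choose loops $\gamma\subset F^{-1}(c)$ and $\gamma'\subset F'^{-1}(c)$ that go once in the positive direction around the respective quotient circles. Write
$$\frac{\operatorname{hol}_{\hat F'}(\gamma')}{\operatorname{hol}_{\hat F}(\gamma)}=e^{i\Delta(c;\hbar)/\hbar}.$$
The formal symbol $\Delta$ is locally defined modulo $2\pi(\mathbb Zc_1+\mathbb Z+\hbar\mathbb Z)$.

We claim that $\Delta$ is smooth across the node. In each $V_j$ choose an incoming point $i_j$ and an outgoing point $o_j$ on the singular fibre. Choose frames at these points, common to both pairs. Define:

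- $e^{i\alpha_j/\hbar}$, the transport for $\hat F$ from $o_j$ to $i_{j+1}$;
- $e^{i\alpha'_j/\hbar}$, the transport for $\hat F'$ from $o_j$ to $i_{\sigma(j)}$.

The paths used avoid the pinch points, so $\alpha_j$ and $\alpha_j'$ are smooth at $c_0$. For $c\ne c_0$, close up both families of paths by the same arcs from $i_j$ to $o_j$ inside $V_j$. These arcs cancel in the ratio of holonomies. Therefore one determination of $\Delta$ is
$$\sum_j(\alpha_j'-\alpha_j),\tag{11}$$
which proves the claim.

Since $U$ is simply connected, $\Delta$ has a smooth determination on all of $U$. Choose the one that vanishes on the connected set $U\setminus K$, where the two pairs agree.

The derivative $\partial_{c_2}\Delta_0$ is the difference of the two return times. It is zero by Proposition 2, so $\Delta_0=0$.

We now remove the higher terms. Fix an invariant function $\chi\ge0$ that vanishes on the $V_j$ but does not vanish identically on any fibre of $F'$ over $U$. Then $m(c)=\int_{\gamma'}\chi\,dt_2$ is smooth and positive on $U$, including at the node.

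Suppose $h_1,\dots,h_{n-1}$ have been chosen so that $\Delta=\hbar^n\Delta_n+O(\hbar^{n+1})$. Set
$$h_n=\chi\cdot(\Delta_n/m)\circ F'.$$
This function has the required support, and by (1) it cancels $\Delta_n$. Borel summation in (10) gives a pair $\hat F'$ with
$$\Delta=O(\hbar^\infty).\tag{12}$$

### 5.3 Regluing the eigenvectors

**Lemma 8.** *For each normalized joint eigenvector $u$ of $\hat F$, with eigenvalue $c$, there is a unit vector $u'$ such that $(\hat F'-c)u'=O(\hbar^\infty)$, uniformly in $u$.*

*Proof.* Choose a compact neighbourhood $K_1\subset U$ of $K$. If $c\notin K_1$, take $u'=u$.

For the remaining eigenvalues, it suffices to treat sequences $c=c_\hbar\to c_*\in K_1$. By (9), the holonomy of $\hat F'$ along circle orbits is trivial at $c$, and all determinations of $e^{i\Delta/\hbar}$ agree there. These equalities, and those below, hold modulo $O(\hbar^\infty)$.

If $c_*$ is regular, Lemma 7(2) and (12) show that both holonomies of $\hat F'$ are trivial. A frame then extends to a global solution, which we normalize.

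Suppose that $c_*=c_0$. Let $a_j$ and $b_j$ be the coefficients of $u$ in the frames at $i_j$ and $o_j$. By Lemma 7(1), their moduli are bounded above and below by powers of $\hbar$. They satisfy $a_{j+1}=e^{i\alpha_j/\hbar}b_j$. By (11) and (12),
$$\prod_je^{i\alpha_j'/\hbar}\,\frac{b_j}{a_{\sigma(j)}}=\prod_je^{i\alpha_j/\hbar}\,\frac{b_j}{a_{j+1}}=1.$$
We can therefore find polynomially bounded numbers $s_j$, with $s_1=1$, such that
$$s_{\sigma(j)}\,a_{\sigma(j)}=e^{i\alpha_j'/\hbar}\,s_j\,b_j\qquad\text{for all }j.\tag{13}$$

On $V_j$, the vector $s_ju$ is a solution for $\hat F'$. It extends along the $F'$-orbit leaving $p_j$, because the holonomy around that cylinder is trivial. By (13), the extension agrees with $s_{\sigma(j)}u$ when it enters $V_{\sigma(j)}$.

These pieces glue to a global solution. It equals $u$ microlocally near $o_1$, so its norm is bounded below by a power of $\hbar$. Normalizing it gives $u'$. ∎

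Apply Lemma 8 to an orthonormal joint eigenbasis of $\hat F$. Distinct vectors $u'$ are orthogonal modulo $O(\hbar^\infty)$. If both eigenvalues lie outside $K_1$, this is immediate. Otherwise the eigenvalues are at least $\hbar^N$ apart by Lemma 7(3), and it follows from the self-adjointness of $\hat F'$.

The dimension is $O(\hbar^{-2})$, so the linear map $\mathcal V:u\mapsto u'$ satisfies
$$\mathcal V^*\mathcal V=1+O(\hbar^\infty),\qquad \hat F'\mathcal V=\mathcal V\hat F+O(\hbar^\infty)$$
in operator norm. For small $\hbar$, put $\mathcal U=\mathcal V(\mathcal V^*\mathcal V)^{-1/2}$. This is an isometry of a finite-dimensional space, hence unitary. For the finitely many remaining $\hbar$, put $\mathcal U=1$. Then
$$\mathcal U\hat F\,\mathcal U^*=\hat F'+O(\hbar^\infty).$$
The left side is therefore a pair of exactly commuting Toeplitz operators with principal symbol $F'$. This proves Theorem B. ∎

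## 6. Proofs of the corollaries

**Proof of Corollary C.** A necklace of length at most two is unchanged by permutations. The first assertion thus follows from Theorem A and Proposition 1.

A fibre with at least three pinch points contains two embedded Lagrangian spheres meeting transversally in one point. Their intersection matrix
$$\begin{pmatrix}-2&\pm1\\ \pm1&-2\end{pmatrix}$$
is negative definite. None of the listed manifolds has a negative definite plane in $H_2(M;\mathbb R)$.

Finally, for fixed $\alpha>0$, the spheroidal harmonics with parameter $\alpha/\hbar$ are the joint eigenfunctions of
$$-i\hbar\partial_\phi\qquad\text{and}\qquad-\hbar^2\Delta_{S^2}-\alpha^2\sin^2\theta .$$
By [DDN, Theorem 6], their principal symbol on $T^*S^2$ is a system with one node, whose fibre is doubly pinched. ∎

**Proof of Corollary D.** Consider the polygon with vertices
$$(-1,0),\quad(1,0),\quad(1,1),\quad(0,k+1),\quad(-1,k+1),$$
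with a marked point of multiplicity $k$ at $(0,1)$ and an upward cut. The vertex $(0,k+1)$ is a $k$-fake corner, and the other vertices are Delzant.

By the existence part of [PPT, Theorem 4.11], this marked polygon comes from a compact semitoric system $F=(J,H)$ whose transition series between the pinch points can be prescribed freely. Choose them so that $\mathsf g_j=j\,\mathsf g_1$ for $j=1,\dots,k$. The $k$ series are then distinct.

The fixed set of the circle action consists of two spheres at $J=\pm1$ and $k$ points at $J=0$. By Morse–Bott theory, $H_2(M;\mathbb R)$ is spanned by the minimal sphere and by gradient spheres. Their areas lie in $2\pi\mathbb Z$. After multiplying $\omega$ and $J$ by an integer, we may therefore assume that $M$ is prequantizable.

By [Ka], $M$ has an invariant compatible Kähler structure. The circle action lifts to the prequantum bundle. Its generator on holomorphic sections, multiplied by $\hbar$, is a Toeplitz operator $\hat J$ with principal symbol $J$. It commutes exactly with $T(H)$.

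Apply Theorem B to $(\hat J,T(H))$ and to each of the $(k-1)!$ cyclic orders. We obtain unitarily equivalent quantum systems whose principal symbols are semitoric and have different necklaces.

A semitoric isomorphism is allowed to satisfy $F'\varphi=G\circ F$, where $G(c)=(c_1,f(c))$ and $\partial_2f>0$. Shuffles have the same image and the same push-forward of Liouville measure. So $G$ maps each vertical segment of the image increasingly onto itself and preserves this measure. This forces $G=\mathrm{id}$ on the image. By Proposition 1, the $(k-1)!$ systems are pairwise non-isomorphic. ∎
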